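\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\mysum}{\mathsf{sum}}
\newcommand{\ave}{\mathsf{ave}}
\newcommand{\buf}{\mathsf{buf}}
\newcommand{\prc}{\mathsf{prec}}
\newcommand{\waste}{\mathsf{waste}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Minimum Waste in Mixing Graphs:\\ A Characterization up to an Inverse-Ackermann Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mixing graph describes a microfluidic chip that starts from droplets of pure reactant and pure buffer, and repeatedly replaces two droplets by two copies of their average. The central design problem in this model is to produce a given set $T$ of concentrations with as few superfluous droplets as possible. We solve this problem for every target set, up to an additive term $O(\alpha(d))$, where $d$ is the number of bits in the concentrations and $\alpha$ is the inverse Ackermann function. We give an explicit lower bound $\Lambda(T)$ on the waste, and a polynomial-time algorithm whose waste is $\Lambda(T)+O(\alpha(d))$, however many droplets $T$ contains. The same graph is within $O(\alpha(d))$ of optimal in its use of reactant and in its use of buffer. The best earlier guarantee was for a single target droplet and had additive error linear in $d$. We also show that the true optimum can exceed $\Lambda(T)$ by $\alpha(d)-O(1)$.
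\end{abstract}

\section{Introduction}

Many assays performed on a lab-on-chip device begin with \emph{sample preparation}, in which a fluid of interest, the \emph{reactant}, is diluted with a \emph{buffer} to several prescribed concentrations. On droplet-based chips the fluids move in units of equal volume. We identify a droplet with its reactant concentration, so that $0$ is pure buffer and $1$ is pure reactant. The only available operation is performed by a \emph{micro-mixer}, which turns droplets $a$ and $b$ into two droplets $\frac12(a+b)$. An acyclic network of micro-mixers is a \emph{mixing graph}.

Concentrations obtained from pure droplets are \emph{binary numbers}, that is, they have finite binary expansions. The number of fractional bits of such a number is its \emph{precision}. A \emph{target set} $T$ is a nonempty finite multiset of binary numbers in $(0,1)$. (Pure droplets need no mixing, so we leave them out.) We write $N=|T|$, and $d$ for the largest precision in $T$. A mixing graph \emph{produces} $T$ if all its inputs are pure and its outputs include $T$. The remaining outputs are \emph{waste}. Waste is often unavoidable, and this leads to the following problem.

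\begin{description}
\item[\textsc{MinWaste}:] Given a target set $T$, find a mixing graph that produces $T$ with the fewest waste droplets.
\end{description}
We denote this minimum by $\waste(T)$.

\para{Related work}
For a single target droplet, the algorithm \texttt{Min-Mix} of Thies \emph{et al.}~\cite{thies} has waste $d$. Heuristics for reducing waste or reactant usage were given in~\cite{roy,remia} for one droplet, and in~\cite{wara,mitra} for several. Dinh \emph{et al.}~\cite{dinh} used integer programming to search the graphs of depth at most $d$.

Coviello Gonzalez and Chrobak~\cite{cc1} began the theoretical study of mixing graphs. They characterized the sets that can be mixed to a uniform concentration, and showed that the depth restriction in~\cite{dinh} can exclude all optimal graphs. They also noted that $\waste(T)$ was not known to be computable, even when $N=1$.

The best previous guarantee that we know of is in their second paper~\cite{cc2}. For a single target $t$, let $\gamma=\lceil\log_2(1/\min\{t,1-t\})\rceil-1$. They observe that the waste is at least $\gamma+1$, and their algorithm \texttt{RPRIS} has waste at most $\frac12(d+\gamma)+2$. They ask whether a bound $\gamma+f(d-\gamma)$ holds with $f(x)$ smaller than about $x/2$. They also name approximation of the optimum as the ideal goal, which was out of reach because no close computable estimate of the optimum was known. For general target sets we know of no earlier guarantee relative to the optimum.

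Two related papers concern products of averaging matrices. Zhan~\cite{zhan} proved that the entries of products of finitely many doubly stochastic matrices form a nowhere dense set. Tao and Yang~\cite{ty} bounded the length of optimal strategies in the water transport problem. Theorem~\ref{thm:single}(b) below is a quantitative statement in the spirit of Zhan's theorem, and its proof cuts a mixing sequence into connected segments as in~\cite{nedic,ty}.

\para{Our results}
Logarithms are to base $2$. Let $\mysum(S)$ be the sum of a multiset $S$, and let $\bar T=\{1-t: t\in T\}$. Define
\[
\beta(T)=\left\lceil \max\Big\{\,N-\mysum(T),\ \max_{S}\Big(|S|-1+\log\frac1{\mysum(S)}\Big)\Big\}\right\rceil ,
\qquad
\Lambda(T)=\beta(T)+\beta(\bar T)-N,
\]
where $S$ ranges over the nonempty sub-multisets of $T$ with $\mysum(S)\le1$. The term $N-\mysum(T)$ is the volume of buffer contained in $T$. The other term measures the cost of deep dilution. For example, $\Lambda(\{\frac14,\frac34\})=2$ and $\Lambda(\{t\})=\gamma+1$. If $T$ consists of $N\le 2^d$ copies of $2^{-d}$, then $\Lambda(T)=\lceil d-\log N\rceil$.

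Let $\alpha$ be the inverse Ackermann function, defined in Section~\ref{sec:prelim}. Our main theorem says that these two obstructions account for all waste, up to $O(\alpha(d))$ droplets.

\begin{theorem}\label{thm:main}
Let $T$ be a target set with $N$ droplets and precision $d$.
\begin{description}
\item[(a)] Every mixing graph that produces $T$ uses at least $\beta(T)$ buffer droplets and at least $\beta(\bar T)$ reactant droplets.
\item[(b)] Some mixing graph produces $T$ from at most $\beta(T)+O(\alpha(d))$ buffer droplets and at most $\beta(\bar T)+O(\alpha(d))$ reactant droplets. The implied constants are absolute. In particular,
\[
\Lambda(T)\ \le\ \waste(T)\ \le\ \Lambda(T)+O(\alpha(d)).
\]
\item[(c)] The number $\Lambda(T)$ and the graph in (b) can be computed in time polynomial in $N$ and $d$.
\end{description}
\end{theorem}

Thus one graph nearly minimizes waste, reactant and buffer simultaneously. If all concentrations lie in $[\varepsilon,1-\varepsilon]$, the definition gives $\Lambda(T)\le2\log(1/\varepsilon)+2$. So any number of droplets, with arbitrary concentrations in $[\frac14,\frac34]$, can be produced with \emph{total} waste $O(\alpha(d))$.

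The constants in Theorem~\ref{thm:main} are very large, and we do not propose its algorithm for practical use. For a single droplet the constants are small, and the inverse-Ackermann term is necessary.

\begin{theorem}\label{thm:single}
\begin{description}
\item[(a)] A single droplet $t$ of precision $d$ can be produced with waste at most $\gamma+4\alpha(d-\gamma)+12$, by a graph computable in polynomial time.
\item[(b)] If $\alpha(d)\ge8$, then $\waste(\{t\})\ge\alpha(d)-5$ for all but a fraction $2^{5-\alpha(d)}$ of the numbers $t\in(0,1)$ of precision $d$.
\end{description}
\end{theorem}

Half of these numbers $t$ have $\gamma=1$ and $\Lambda(\{t\})=2$. Hence the term $O(\alpha(d))$ in Theorem~\ref{thm:main}(b) has the right order, and the best function $f$ in the question of~\cite{cc2} is $\Theta(\alpha)$.

\para{Overview of the paper}
Section~\ref{sec:nec} proves Theorem~\ref{thm:main}(a). Section~\ref{sec:aux} shows that $O(\alpha(d))$ reusable droplets suffice to do exact arithmetic on concentrations. It deduces Theorem~\ref{thm:single}(a), and a procedure for producing many nearly equal targets. Section~\ref{sec:suf} schedules this procedure so that almost all by-products are reused. Section~\ref{sec:time} bounds the precision and the running time, completing the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:single}(b) is proved in Appendix~\ref{sec:app}.

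\section{Preliminaries}\label{sec:prelim}

We write $\prc(x)$ for the precision of $x$. For a multiset $S$, $\ave(S)$ is its average and $\buf(S)=|S|-\mysum(S)$ is its buffer volume. We describe a mixing graph as a sequence of mixing operations, during which we may \emph{draw} fresh $0$'s and $1$'s. Mixing preserves $\buf$, so the number of $0$'s drawn always equals the buffer volume of all existing droplets. The model is symmetric under the reflection $x\mapsto1-x$.

Any $2^j$ droplets can be \emph{perfectly mixed}, that is, turned into $2^j$ copies of their average: mix each half recursively, then mix the two halves in pairs (see~\cite{cc1}).

The Ackermann functions are $A_0(x)=x+1$ and $A_{k+1}(x)=A_k^{(x+1)}(1)$, where the superscript denotes iteration. We put $\alpha(x)=\min\{k\ge1: A_k(1)\ge x\}$. For instance, $\alpha(x)\le4$ for $x\le65533$. We use these standard facts: $A_k(x)$ increases in both arguments, $A_1(x)=x+2$, $A_3(x)=2^{x+3}-3$, and $A_k(1)\ge k+2$. In particular,
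\begin{equation}\label{eq:ack}
A_{k+1}(1)=A_k(A_k(1))\ \ge\ 2^{A_k(1)}\qquad\text{for }k\ge3 .
\end{equation}

\begin{observation}\label{obs:N}
It suffices to construct the graph of Theorem~\ref{thm:main}(b,c) when $N\le(d+2)4^d$.
\end{observation}

\begin{proof}
Suppose that $T$ has at least $(d+2)2^d$ copies of some $t$. Produce $2^d$ of them by perfectly mixing $(1-t)2^d$ zeros and $t2^d$ ones, and let $T'$ be the rest of $T$.

Let $S\subseteq T'$ be nonempty with $\mysum(S)\le1$. Then $S$ has at most $2^d$ copies of $t$, so $T'-S$ has at least $d2^d$ copies. Hence $\buf(T'-S)\ge d\ge\log(1/\mysum(S))$. Also $\buf(S)\ge|S|-1$. It follows that $\beta(T')=\lceil\buf(T')\rceil$, and so
\[
\beta(T')+(1-t)2^d=\lceil\buf(T)\rceil\le\beta(T).
\]
The same holds for the reactant, by symmetry. We may therefore replace $T$ by $T'$. When this step no longer applies, there are fewer than $2^d$ different values, each with fewer than $(d+2)2^d$ copies.
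\end{proof}

\section{Necessity of $\beta(T)$ Buffer Droplets}\label{sec:nec}

The following invariant extends the bound $\gamma+1$ of~\cite{cc2} from one droplet to a set of droplets.

\begin{lemma}\label{lem:inv}
Start with $n_0$ zeros and any number of ones. After any sequence of mixing operations, every sub-multiset $S$ of the droplets with $|S|\le n_0+1$ and $\mysum(S)>0$ satisfies $\mysum(S)\ge2^{|S|-1-n_0}$.
\end{lemma}

\begin{proof}
Initially every positive sum is at least $1$, so the claim holds. Suppose that it holds before $a$ and $b$ are mixed. If $S$ contains both new droplets or neither, then an earlier multiset had the same size and sum.

Otherwise $S=R\cup\{\frac12(a+b)\}$, and $\mysum(S)$ is the average of the sums of $R\cup\{a\}$ and $R\cup\{b\}$. If both sums are positive, we are done. If not, say that $R\cup\{a\}$ consists of zeros. The number of zeros never increases, so $|S|\le n_0$. The claim therefore applies to $R\cup\{a,b\}$, and gives $b\ge2^{|S|-n_0}$. Since $\mysum(S)=b/2$, the claim follows for $S$.
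\end{proof}

Now let a graph produce $T$ using $n_0$ zeros. Conservation of buffer gives $n_0\ge\buf(T)$. If $S\subseteq T$ is nonempty and $\mysum(S)\le1$, then $n_0\ge\buf(S)\ge|S|-1$. So Lemma~\ref{lem:inv} applies, and $n_0\ge|S|-1+\log(1/\mysum(S))$. Thus $n_0\ge\beta(T)$. Reflection gives the bound for the reactant, and Theorem~\ref{thm:main}(a) follows.

\section{Some Auxiliary Lemmas}\label{sec:aux}

\subsection{Exact multiplication}

Fix a number $\mu$, called the \emph{center}. A \emph{register} with \emph{content} $x$ is an ordered pair of droplets $(\mu+x,\mu-x)$. We have three operations on registers with a common center.
\begin{itemize}
\item \emph{Negate}: exchange the roles of the two droplets. The content becomes $-x$.
\item \emph{Clear}: mix the two droplets. The content becomes $0$.
\item \emph{Average}: given registers with contents $x$ and $y$, mix their first droplets and mix their second droplets. Both contents become $\frac12(x+y)$.
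\end{itemize}
Clearing is what makes registers useful: it returns them to a known state without any fresh fluid.

Call $\theta$ \emph{$r$-realizable} if some sequence of these operations on $r$ registers turns the contents $(x,0,\dots,0)$ into $(\theta x,0,\dots,0)$, up to order, for every $x$. We can halve a content by averaging it with a zero register and then clearing that register. So $0$ and all numbers $2^{-i}$, $i\ge0$, are $2$-realizable.

\begin{lemma}\label{lem:sum}
If $\theta_1,\dots,\theta_j$ are $r$-realizable, then $2^{-j-1}(\theta_1+\dots+\theta_j)$ is $(r+2)$-realizable.
\end{lemma}

\begin{proof}
Use a source register with content $x$, an accumulator, and $r$ work registers. For $i=1,\dots,j$ do the following. Average the source with a work register, so that both hold $2^{-i}x$. Multiply that work register by $\theta_i$, using only the work registers. Average the result with the accumulator, and clear the work register.

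The term $\theta_i2^{-i}x$ is halved $j-i+1$ times by the averagings with the accumulator. So the accumulator ends with $2^{-j-1}\sum_i\theta_ix$. Finally, clear the source.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $k\ge1$. Every binary number $\theta$ with $|\theta|<2^{-8}$ and $p=\prc(\theta)\le A_k(1)$ is $(2k+2)$-realizable. The sequence of operations can be computed in time polynomial in $k$ and $p$.
\end{lemma}

\begin{proof}
Since we can negate, assume that $\theta\ge0$. An \emph{$(a,b)$-number} is a number in $[0,2^{-a})$ of precision at most $b$. Its $1$-bits lie in positions $a+1,\dots,b$. Cutting this range of positions writes it as a sum of \emph{pieces}, one for each subrange.

First, for $a\ge2$, every $(a,2a-1)$-number $\theta$ is $4$-realizable. Indeed, $2^a\theta$ is a sum of $a-1$ one-bit pieces, and Lemma~\ref{lem:sum} applies with $j=a-1$.

We now show by induction on $k\ge1$ that
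\[
\text{for all integers }x\ge0,\text{ every }(x+7,\,A_k(x)+7)\text{-number is }(2k+2)\text{-realizable.}
\]
For $k=1$ this follows from the previous paragraph, as $x+9\le2(x+7)-1$. For the inductive step, let $\theta$ be an $(x+7,A_{k+1}(x)+7)$-number. Put $y_0=1$ and $y_{i+1}=A_k(y_i)$, so that $y_{x+1}=A_{k+1}(x)$. The number $2^{x+7}\theta$ is a $(0,y_{x+1}+7)$-number. Cut it at positions
\[
0,\ 1,\ 2,\ 3,\ 5,\ 8=y_0+7,\ \ y_1+7,\ \dots,\ y_{x+1}+7 .
\]
This gives $x+6$ pieces. The first three have one bit each, and the next two are $4$-realizable by the previous paragraph. The others are $(2k+2)$-realizable by induction. By Lemma~\ref{lem:sum} with $j=x+6$, $\theta$ is $(2k+4)$-realizable. The case $x=1$ of the displayed statement gives the first claim of the lemma.

For the running time, a zero piece is handled by one clearing. A nonzero piece has precision at most $p$, so it has $O(p)$ pieces of its own. The nonzero pieces at one depth of the recursion account for disjoint sets of $1$-bits of $\theta$, so there are at most $p$ of them. Hence there are $O(kp^2)$ operations in total. Only cut positions up to $p$ matter, and the Ackermann values up to $p$ can be tabulated in polynomial time.
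\end{proof}

\subsection{Single droplets}

We can now prove Theorem~\ref{thm:single}(a). The case $t=\frac12$ is trivial, so by symmetry let $t<\frac12$. Then $\gamma\ge1$ and $t'=2^{\gamma-1}t\in[\frac14,\frac12)$. Write
\[
2t'-\tfrac12=v+\tfrac12\theta,
\]
where $v\in[0,\frac12)$ is a multiple of $2^{-9}$ and $0\le\theta<2^{-8}$. Then $\prc(\theta)\le d-\gamma$. Let $k=\alpha(d-\gamma)$.

Draw $2k+2$ pairs $(1,0)$. Each is a register with center $\frac12$ and content $\frac12$. Clear all but one of them, and apply Lemma~\ref{lem:mult} to obtain a droplet $\frac12+\frac12\theta$. Produce $v$ from at most $10$ pure droplets with \texttt{Min-Mix}~\cite{thies}: start from $0$ and mix in the bits of $v$, the least significant one first. Mixing $v$ with $\frac12+\frac12\theta$ gives $t'$, and mixing with $\gamma-1$ further zeros gives $t$. We have drawn at most $4k+\gamma+13$ droplets, so the waste is at most $\gamma+4k+12$. \qed

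\subsection{Batches}

In the rest of the construction, $k$ is an integer parameter that will be chosen in Section~\ref{sec:time}. Let $Q$ be the least power of $2$ with $Q\ge\max\{2^{16},2k+1\}$, and put
\[
\delta=2^{-18},\qquad B=8Q,\qquad K=4B/\delta .
\]
Both $B$ and $K$ are powers of $2$, both are $O(k)$, and $B\ge2/\delta$.

We will have to build registers from by-products whose values we do not control. Multiplying a content by a binary number cannot remove an odd factor from its numerator. This is the congruence obstruction found in~\cite{cc1}. To avoid it we always keep a \emph{token}: a pair of droplets whose difference, called the \emph{gap}, is a power of $2$.

\begin{lemma}\label{lem:batch}
Let $X=L\cup U$ be a multiset of droplets with $|L|=|U|=4Q$, where $L$ contains a token of gap $g$. Let $\mu=\ave(X)$ and $s=\ave(U)-\mu>0$. Let $y_1,\dots,y_j$, where $j\le Q$, satisfy $|y_i-\mu|\le2^{-10}s$. Assume that the droplets of $X$ and all $y_i$ have precision at most $p$, where
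\begin{equation}\label{eq:prec}
2(p+\log B)+8\le A_k(1).
\end{equation}
Then $X$ can be converted into the droplets $y_i$ and $2\mu-y_i$ for $i=1,\dots,j$, a token $\mu\pm g/B$, and copies of $\mu$. All of these have precision at most $p+\log B$. The mixing sequence can be computed in time polynomial in $k$ and $p$.
\end{lemma}

\begin{proof}
Put $s'=g/B$. We first convert $X$ into $2Q$ registers with content $s$ and $2Q$ registers with content $s'$, all with center $\mu$.

Mix the non-token droplets of $L$ in pairs. Split $L$ into halves $L'$ and $L''$, giving each half one output of every pair and one droplet of the token. The sums of the halves differ by $g$, so their averages are $\mu-s+2s'$ and $\mu-s-2s'$. Perfectly mix each of $L'$, $L''$ and $U$. Now mix $Q$ droplets of $L'$ with $Q$ droplets of $L''$, obtaining $2Q$ copies of $\mu-s$. Mix each remaining droplet of $L'$ and $L''$ with a droplet of $U$, obtaining $2Q$ copies each of $\mu+s'$ and $\mu-s'$. There remain $2Q$ copies of $\mu+s$ in $U$. These droplets form the required registers. Clear $Q\ge2k+1$ of the registers with content $s$, to serve as workspace.

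Let $p'=p+\log B$. The numbers $\mu$, $s$ and $s'$ have precision at most $p'$. Write $s'=2^{-e}$, and fix $i$. Let $\theta$ be $2(y_i-\mu)/s$, truncated towards zero to $e+8$ fractional bits, and let
\[
\theta'=\big(2(y_i-\mu)-\theta s\big)/s' .
\]
Then $|\theta|\le2^{-9}$, and $|\theta'|<2^{-8}s\le2^{-8}$. Since $s'$ is a power of $2$, $\theta'$ is a binary number. Both $\theta$ and $\theta'$ have precision at most $2p'+8\le A_k(1)$.

By Lemma~\ref{lem:mult}, we can multiply an unused register with content $s$ by $\theta$, and an unused register with content $s'$ by $\theta'$, restoring the workspace each time. Average these two registers and clear one of them. The other has content $y_i-\mu$, so its droplets are $y_i$ and $2\mu-y_i$. After doing this for all $i$, keep one unused register with content $s'$ as the new token, and clear the other unused registers.
\end{proof}

We call one application of Lemma~\ref{lem:batch} a \emph{batch}. Until Section~\ref{sec:time} we assume that \eqref{eq:prec} holds in every batch.

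\subsection{Nearly equal targets}

The \emph{level} of $y>0$ is the number $c$ obtained by keeping the $19$ most significant bits of $y$, starting from its leading $1$. Then $c\le y<(1+\delta)c$, and every power of $2$ that is at most $y$ is at most $c$. Each interval $[x,2x)$ contains $1/\delta$ possible levels.

\begin{lemma}\label{lem:level}
Let $Y$ be a nonempty multiset of binary numbers, all of level $c$. Suppose that we have a token of gap at most $c$ whose droplets are at most $4c$. Suppose also that we can obtain, on demand, some droplet in $[0,c/2]$ or some droplet in $[3c/2,3c)$, whichever we ask for. Then we can produce $Y$ in at most $|Y|$ batches, so that the following hold for the other droplets in our hands.
\begin{description}
\item[(a)] Whenever we demand a droplet, there are at most $B$ of them, each at most $4c$.
\item[(b)] At the end there are at most $B$ of them, all within $3\delta c$ of $c$. They include a token whose gap is at most the original gap.
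\end{description}
\end{lemma}

\begin{proof}
We keep a working set $X$, which initially is the token. We repeatedly fill $X$ up to size $B$, use a batch to produce $Q$ elements of $Y$ (or all that remain), and remove these from $X$. We will show that after a batch all droplets of $X$ are within $3\delta c$ of $c$.

Let $e=\mysum(X)-c|X|$. Before the first filling, $|X|=2$ and $|e|\le6c$. Before each later one, $|X|=7Q$ and $|e|\le21\delta Qc$. In both cases $|e|\le Qc/2$, and at least $Q$ droplets will be added.

While filling, add a droplet from $[3c/2,3c)$ if $e<0$, and one from $[0,c/2]$ otherwise. The former raises $e$ by an amount in $[c/2,2c)$, and the latter lowers it by an amount in $[c/2,c]$. So $e$ enters $[-c,2c)$ within $Q$ additions and then stays there. When $|X|=B$, the average $\mu$ of $X$ therefore satisfies $|\mu-c|\le2c/B\le\delta c$.

Every added droplet differs from $\mu$ by at least $c/4$. Hence the positive deviations from $\mu$ add up to at least $Qc/8$, and so do the absolute values of the negative ones. Let $U$ consist of the $B/2$ largest droplets of $X$, and let $L$ be the rest. Either all of $U$ is at least $\mu$, and then $U$ carries at least half of the positive deviation, or all of $L$ is at most $\mu$, and then $L$ carries at least half of the negative deviation. The total deviations of $U$ and $L$ are opposite, so in both cases $\sum_{x\in U}(x-\mu)\ge Qc/16$.

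At most two exchanges between $U$ and $L$ put the token in $L$. They lower this sum by at most $8c\le Qc/32$. Afterwards $s=\ave(U)-\mu\ge c/128$. Every $y\in Y$ has $|y-\mu|\le2\delta c\le2^{-10}s$, so Lemma~\ref{lem:batch} applies. Its outputs are within $2\delta c$ of $\mu$, and so within $3\delta c$ of $c$. It multiplies the gap of the token by $2/B$. This proves (b), and (a) is clear from the construction.
\end{proof}

\section{Sufficiency of $\beta(T)+O(k)$ Buffer Droplets}\label{sec:suf}

In this section we produce $T$ from at most $\beta(T)+30K$ zeros and at most $\beta(\bar T)+30K$ ones.

\para{Proof outline}
Lemma~\ref{lem:level} leaves up to $B$ droplets behind at each level. There can be $\Theta(d)$ levels, so these droplets must be reused. A leftover droplet can serve as reactant at much lower levels, or as buffer at much higher levels. We use both possibilities.

The targets are grouped into \emph{blocks}. Inside a block we work downwards, since the smaller targets of a block need enough reactant to absorb what the larger ones leave behind. The amount of reactant given to a block is adjusted by adding dummy targets, so that very little remains at its end. From one block to the next we work upwards, and almost all leftovers become buffer. A fresh $0$ is drawn only when no such leftover is available. At that point the number of $0$'s drawn can be compared with one of the terms in the definition of $\beta(T)$.

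\para{Two sides}
The \emph{low side} handles the targets $t\le\frac12$, and the \emph{high side} handles the targets $t>\frac12$. Each side owns its droplets. We describe the low side. The high side does the same in the reflected coordinate $1-x$, so for it the roles of $0$ and $1$ are exchanged. A side without targets does nothing. The sides interact only in Section~\ref{sec:phases}.

\subsection{Blocks and their supplies}

For a multiset $G$ of targets with smallest element $\tau$, define its \emph{weight} as $m=K\tau+\mysum(G)$. Scan the targets of the side in increasing order. The next target $t$ joins the current block if $Kt$ is at most twice the current weight of that block. Otherwise it starts a new block. Denote the blocks by $G_1,G_2,\dots$, their smallest elements by $\tau_i$, and their weights by $m_i$. By construction,
\begin{equation}\label{eq:double}
m_{i+1}\ \ge\ K\tau_{i+1}\ >\ 2m_i .
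\end{equation}

\begin{observation}\label{obs:dense}
Let $G$ be a block with smallest element $\tau$ and weight $m$. Every $t\in G$ satisfies $Kt\le2m$. If $0<c\le2m/K$, then
\[
K\tau+\mysum(\{t\in G:t<c\})\ \ge\ Kc/2 .
\]
\end{observation}

\begin{proof}
The first claim follows from the rule for joining a block. If all of $G$ is below $c$, the left-hand side equals $m$. Otherwise let $t$ be the first element of $G$ with $t\ge c$. If $t$ started the block, then $K\tau\ge Kc$. If it joined the block, then $Kt$ is at most twice the left-hand side.
\end{proof}

\para{Setup}
Let $q=\lceil\log(1/\tau_1)\rceil$, so that $2^{-q}\le\tau_1$ and $q\le d$. Draw a $1$ and dilute it successively with $q$ zeros. This gives the \emph{chain} $\frac12,\frac14,\dots,2^{-q}$, and a second copy of $2^{-q}$. That copy and one more fresh $0$ form the token of the side.

Apart from the unused chain droplets, the side keeps its spare droplets in a \emph{pool}, which initially holds only the token. The token always counts as part of the pool when it is not in use, but its droplets are never selected individually.

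The \emph{supply list} consists of the chain in increasing order, followed by as many \emph{top entries} as are needed. A top entry is a droplet in $[\frac34,1]$. It is either a fresh $1$ or a droplet taken from the other side, as specified in Section~\ref{sec:phases}. Each entry of the list is at most twice its predecessor.

\para{The supply of a block}
The blocks are processed in the order $G_1,G_2,\dots$. Consider a block $G$, with smallest element $\tau$ and weight $m$. While dealing with $G$, call a droplet \emph{cold} if it is at most $\tau/4$. First move all cold unused chain droplets to the pool. Then take the next entries of the supply list until their sum is at least $m$. They form the \emph{supply} $H$ of $G$. Let $\sigma=\mysum(H)-m$.

\begin{observation}\label{obs:supply}
The last entry of $H$ is at most $2m$. Consequently $0\le\sigma<\min\{2m,1\}$ and $\mysum(H)<3m$.
\end{observation}

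\begin{proof}
If this entry is the first of the list, it is at most $\tau$. Otherwise it suffices to show that its predecessor is smaller than $m$. This is clear if the predecessor is in $H$ or has just been moved to the pool. In the remaining case it is the last entry of the previous supply, and we use induction and \eqref{eq:double}. The other claims hold because $\sigma$ is smaller than the last entry.
\end{proof}

If $\sigma>K\tau$, we create $K$ \emph{dummy} targets, each of value $\sigma/K$. Otherwise we create none. The \emph{requests} of $G$ are its targets and its dummies. By Observations~\ref{obs:dense} and~\ref{obs:supply}, every request lies between $\tau$ and $\min\{\frac12,2m/K\}$. So the level $c$ of a request satisfies
\begin{equation}\label{eq:level}
\frac{\tau}{1+\delta}<c\le\min\Big\{\frac12,\frac{2m}{K}\Big\},\qquad c\ge2^{-q}.
\end{equation}
In particular, cold droplets lie in $[0,c/2]$.

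\subsection{Processing a block}

Add $H$ to the pool. Go through the levels of the requests in decreasing order, and apply Lemma~\ref{lem:level} to the requests of each level $c$. The requests produced are set aside, and the other droplets return to the pool. When the block is finished, its targets are \emph{delivered} and its dummies join the pool. The hypotheses of Lemma~\ref{lem:level} are met as follows.

\begin{itemize}
\item \emph{Droplets in $[0,c/2]$.} Take a cold droplet from the pool. If there is none, draw a fresh $0$. Cold droplets needed in the next two items are obtained in the same way.

\item \emph{Droplets in $[3c/2,3c)$.} Take from the pool a droplet that is at least $3c/2$. While it is at least $3c$, mix it with a cold droplet, keep one output, and return the other to the pool. Each such step multiplies the value by at most $7/12$ and leaves it at least $3c/2$.

\item \emph{The token.} Its gap never increases, so it is at most $2^{-q}\le c$. Before starting level $c$, repeat the following while the smaller droplet of the token is at least $3c$. Mix two cold droplets, and mix one output with each droplet of the token. This gives two tokens with half the gap. Keep one, and return the two droplets of the other, which are at least $3c/2$, to the pool. At the end both droplets of the token are at most $4c$.
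\end{itemize}

\begin{lemma}\label{lem:block}
The following hold for the processing of a block $G$.
\begin{description}
\item[(a)] Whenever a droplet of value at least $3c/2$ is needed, the pool contains one.
\item[(b)] At the end, the pool has sum at most $3K+1$, and at most $25K$ of its droplets are not cold.
\item[(c)] If at some moment the pool has no cold droplet outside the token, then it has no cold droplet at the end. In particular, this happens if a fresh $0$ is drawn.
\end{description}
These claims remain true if droplets other than the token are removed from the pool before $H$ is added.
\end{lemma}

\begin{proof}
(a) Call a droplet \emph{new} if it is a member of $H$, or was output by a mixer after $H$ was added. Let $M$ be the sum of the new droplets that have not been set aside. Mixing in an older droplet can only increase $M$. The requests set aside so far are dummies, of total value at most $\sigma$, and targets of value at least $c$. Since $\mysum(H)=K\tau+\mysum(G)+\sigma$, Observation~\ref{obs:dense} and \eqref{eq:level} give
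\[
M\ \ge\ K\tau+\mysum(\{t\in G:t<c\})\ \ge\ Kc/2=2Bc/\delta .
\]

Suppose that all pool droplets are smaller than $3c/2$. The droplets counted in $M$ are of four kinds.
\begin{itemize}
\item Droplets in the working set of Lemma~\ref{lem:level}, including the token. Their sum is at most $4Bc$.
\item Unmixed members of $H$ in the pool. They are smaller than $3c/2\le\frac34$, so they are chain droplets. Being distinct powers of $2$, they have sum less than $3c$.
\item Droplets returned while diluting a droplet or the token at a level $c'\ge c$. They are at least $3c/2$, so none is left in the pool.
\item Leftovers of Lemma~\ref{lem:level} from a level $c'>c$. They are at least $3c'/4$, so those still in the pool have $c'<2c$. There are at most $B/\delta$ of them, with sum at most $3Bc/(2\delta)$.
\end{itemize}
Hence $M\le4Bc+3c+3Bc/(2\delta)<2Bc/\delta$, a contradiction.

(b) Before $H$ is added, all reactant in the pool has come from three sources. The initial token contributes at most $\tau$. The chain droplets moved to the pool are distinct powers of $2$, each at most $\tau/4$, so they contribute at most $\tau/2$. The earlier supplies contribute at most three times the total weight of the earlier blocks, which is less than $3K\tau$ by \eqref{eq:double}. The total is at most $4K\tau$.

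Adding $H$ and removing the requests increases the sum by $K\tau$ if there are dummies, and by $K\tau+\sigma\le2K\tau$ if there are none. So the final pool without the dummies has sum at most $6K\tau\le3K$. At most $24K$ of these droplets exceed $\tau/4$. There are at most $K$ dummies, and their sum is less than $1$.

(c) Every droplet returned to the pool, including the token and the dummies, is at least $(1-3\delta)c$ for some level $c$ of the block. By \eqref{eq:level}, it is not cold.
\end{proof}

\subsection{Combining the two sides}\label{sec:phases}

Call a block \emph{light} if its weight is at most $K/4$, and \emph{heavy} otherwise. All $\tau_i$ are at most $\frac12$. So by \eqref{eq:double}, only the last block of a side can be heavy, and the light blocks of a side have total weight less than $K/2$.

\begin{description}
\item[Phase 1.] Each side performs its setup and processes its light blocks. All top entries used in this phase are fresh pure droplets.

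\item[Phase 2.] Each side that has a heavy block moves its cold chain droplets to its pool, and puts the rest of its chain into the supply of this block. (The chain has sum less than $1$, so the supply takes all of it.)

Next, each such side completes its supply with top entries. For these it uses non-token droplets from the pool or the unused chain of the \emph{other} side that are at least $\frac34$ in its own coordinate. It draws fresh pure droplets only when there are no more of those.

Once the supplies of both sides have been chosen, the heavy blocks are processed.
\end{description}

By Lemma~\ref{lem:block}(a), this procedure delivers all of $T$.

\para{Completing the proof}
We show that at most $\beta(T)+30K$ zeros are drawn. The bound for the ones follows by reflection. We consider two cases.

\medskip\noindent\underline{Case 1}: No zero is drawn in Phase~2.
In Phase~1 the high side draws one zero for its chain. By Observation~\ref{obs:supply}, it draws at most $3K/2$ more as top entries. It therefore suffices to show that the number $z$ of zeros drawn by the low side is at most $\beta(T)+25K+1$.

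If the low side draws no zero after its setup, then $z=q+1\le\beta(T)+1$, as we see by taking $S=\{\tau_1\}$ in the definition of $\beta(T)$.

Otherwise, consider the end of the last block in which it draws a zero. By Lemma~\ref{lem:block}(b,c), its pool has at most $25K$ droplets. Its other droplets are the multiset $S$ of targets delivered so far, and some number $r$ of unused chain droplets. The sides have not yet exchanged anything, so conservation of buffer gives
\[
z\ \le\ \buf(S)+25K+r .
\]
If $r=0$, we use $\buf(S)\le\buf(T)\le\beta(T)$. If $r>0$, the smallest unused chain droplet is $2^{-r}$. All supplies so far then consist of distinct smaller powers of $2$, so $\mysum(S)<2^{-r}$. Hence
\[
\buf(S)+r\ \le\ |S|+\log\frac1{\mysum(S)}\ \le\ \beta(T)+1,
\]
as required.

\medskip\noindent\underline{Case 2}: A zero is drawn in Phase~2.
It is drawn either by the low side as a cold droplet, or by the high side as a top entry. We claim that, at the end, the low side has at most $25K$ undelivered droplets.

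Suppose first that the low side has a heavy block. Then no unused chain droplet remains. If the zero was drawn as a cold droplet, the final pool has no cold droplet, by Lemma~\ref{lem:block}(c). If it was drawn as a top entry, then the high side had already taken every non-token droplet of the low pool that is at most $\frac14$. This includes all the cold ones, so Lemma~\ref{lem:block}(c) applies again. In both situations the claim follows from Lemma~\ref{lem:block}(b).

Suppose next that the low side has no heavy block. Then the zero was drawn as a top entry, so all undelivered non-token droplets of the low side exceed $\frac14$. The pool and the unused chain have sum at most $3K+2$. So there are at most $12K+10$ undelivered droplets, and the claim holds.

The buffer volume of the undelivered droplets of the high side is their sum in the reflected coordinate. By Lemma~\ref{lem:block}(b), it is at most $3K+2$. The number of zeros drawn equals the total buffer volume, which is thus at most
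\[
\buf(T)+25K+3K+2\ \le\ \beta(T)+30K .
\]

\section{Precision and Polynomial Running Time}\label{sec:time}

It remains to choose $k$ so that \eqref{eq:prec} holds in every batch.

There are at most $N$ blocks, hence at most $N(K+1)$ requests and at most that many batches. Every level is at least $2^{-d}$. So preparing one droplet for a batch, or the token for a level, takes $O(d)$ mixing operations. Together with the setup, there are $O(NKBd)$ operations outside the batches.

Consider the largest precision of a request or droplet seen so far, ignoring the intermediate droplets inside batches. It starts at $d$. An operation outside a batch raises it by at most $1$, a batch by at most $\log B$, and the creation of the dummies of a block by at most $\log K$. It therefore never exceeds some $p=O(Ndk^2)$, where the implied constant is absolute.

Let $k=\alpha(N+d)+k_0$, where $k_0$ is a sufficiently large absolute constant, and let $x=A_{k-1}(1)$. Then $x\ge\max\{N+d,k\}$. So the left-hand side of \eqref{eq:prec} is $O(x^4)$, while the right-hand side is at least $2^x$ by \eqref{eq:ack}. Since $x\ge k_0$, condition \eqref{eq:prec} holds in every batch.

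By Observation~\ref{obs:N} we may assume that $N\le(d+2)4^d$. Then \eqref{eq:ack} gives $\alpha(N+d)\le\alpha(d)+O(1)$. Hence $K=O(\alpha(d))$, and Section~\ref{sec:suf} proves Theorem~\ref{thm:main}(b).

We turn to part~(c). The reduction in Observation~\ref{obs:N} is used only when $2^d\le N$, so it takes polynomial time. The number of batches and of other operations is polynomial, and each batch takes polynomial time by Lemma~\ref{lem:batch}. All decisions of the algorithm are made by arithmetic on numbers with polynomially many bits. Finally, for each size $|S|$, the maximum in the definition of $\beta(T)$ is attained by the $|S|$ smallest targets. So $\beta(T)$, $\beta(\bar T)$ and $\Lambda(T)$ can be computed from prefix sums after sorting. This completes the proof of Theorem~\ref{thm:main}.

\section{Final Comments}

Theorem~\ref{thm:main} determines the minimum waste of every target set to within $O(\alpha(d))$ droplets. It does not compute the minimum exactly. In particular it does not decide whether $T$ can be produced with no waste. What it gives for that question is an approximate answer: if $\Lambda(T)>0$ then waste is unavoidable, and if $\Lambda(T)=0$ then $T$ can be produced without waste after adding $O(\alpha(d))$ suitable droplets to it. Theorem~\ref{thm:single}(b) shows that the formula $\Lambda$ cannot do better. It does not exclude an algorithm with a smaller error relative to the true optimum.

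For almost all single droplets in $[\frac14,\frac34]$ the minimum waste lies between $\alpha(d)-O(1)$ and $4\alpha(d)+O(1)$, and the correct leading constant remains to be found. Two other natural goals are a version of Theorem~\ref{thm:main} with constants small enough for chip design, and an analogue of $\Lambda$ for mixtures of three or more fluids.

\appendix

\section{Lower Bound for Single Droplets}\label{sec:app}

We prove Theorem~\ref{thm:single}(b). Let $n=\alpha(d)-5\ge3$, so that $d>A_{n+4}(1)$. There are $2^{d-1}$ numbers of precision $d$ in $(0,1)$. It suffices to show that at most $2^{d-1-n}$ of them can be produced from $n$ input droplets, since all the others require waste at least $n$. (A graph with fewer inputs can be padded with idle ones.)

Keep the droplets in positions $1,\dots,n$. A mixing sequence is then a \emph{word} $w$ whose letters are pairs of positions, and it acts by a matrix $M_w$. For a set $S$ of positions, let $J_S$ be the matrix that replaces the coordinates in $S$ by their average, with $J_\emptyset$ the identity. All these matrices have Euclidean operator norm at most $1$.

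A word is \emph{connected on $S$} if its letters lie in $S$ and form a connected graph on $S$. Cut such a word greedily into shortest segments that are connected on $S$, called \emph{rounds}, and a final segment that is not. The next lemma uses the gap argument of~\cite{nedic}; see also~\cite{ty}.

\begin{lemma}\label{lem:rounds}
If $w$ is connected on $S$ and has at least $R$ rounds, then $\|M_w-J_S\|\le e^{-R/(4n^3)}$.
\end{lemma}

\begin{proof}
Let $\Psi(x)=\|x-J_Sx\|^2$. Mixing values $a$ and $b$ inside $S$ lowers $\Psi$ by $(a-b)^2/2$. Let $\Delta$ be the diameter of the values in $S$ at the start of a round, so that $\Psi\le n\Delta^2$. Some two consecutive values differ by at least $\Delta/n$, and this gap splits $S$ into two parts. The first letter that joins the parts mixes values at least $\Delta/n$ apart. So each round multiplies $\Psi$ by at most $1-1/(2n^3)$. Since $\|(M_w-J_S)x\|^2=\Psi(M_wx)$ and $\Psi(x)\le\|x\|^2$, the lemma follows.
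\end{proof}

\para{Plans}
A \emph{plan} for $w$ is a sequence of \emph{parts} $(S_1,w_1),\dots,(S_r,w_r)$, where $|S_i|\ge2$, $w_i$ is connected on $S_i$, and $M_w=M_{w_r}\cdots M_{w_1}$. Operations on disjoint positions commute. So the connected components of any word give a plan for it with at most $n/2$ parts. If $|S_i|=2$, then $M_{w_i}=J_{S_i}$.

A part with $|S_i|\ge3$ and fewer than $R$ rounds can be \emph{refined} into at most $nR$ parts on strictly smaller sets. To do so, make the last letter of each round a separate part. Split the rest of each round, and the final segment, into their components.

Put $b=13n^5$, and for $j\ge0$ let
\[
\ell_j=b^{j+1},\qquad R_j=12n^4\ell_j,\qquad \varepsilon_j=2^{-2n\ell_j}.
\]
Let $V_j$ be the set of first coordinates of the vectors $J_{S_r}\cdots J_{S_1}x$, where $r<\ell_j$ and $x\in\{0,1\}^n$. Then $|V_j|\le2^{n\ell_j}$.

Suppose that $w$ produces $t$ in position $1$. Let $P_0$ be the plan given by the components of $w$. If $P_j$ has a part on at least three positions with fewer than $R_j$ rounds, refine one such part to obtain $P_{j+1}$. Otherwise stop. By induction, $P_j$ has fewer than $\ell_j$ parts.

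If the process stops at step $j$, replace each $M_{w_i}$ by $J_{S_i}$. By Lemma~\ref{lem:rounds}, this changes the output by at most $\ell_j\sqrt n\,e^{-3n\ell_j}\le\varepsilon_j$. So $t$ is within $\varepsilon_j$ of $V_j$.

\para{The number of refinements}
Let $v_j\in\mathbb N^{n-2}$ list the numbers of parts of $P_j$ on $n,n-1,\dots,3$ positions. These vectors strictly decrease in lexicographic order, and the entries of $v_j$ are smaller than $\ell_j$. We bound the length of such a sequence by a standard argument (compare~\cite{ffss}).

Define $F_0(x)=x^2$ and $F_{h+1}(x)=F_h^{(x)}(x)$. We claim that if $v_i,\dots,v_{i'}$ is any strictly decreasing sequence in $\mathbb N^h$ with the entries of each $v_j$ smaller than $\ell_j$, then $\ell_{i'+1}\le F_h(\ell_i)$. For $h=0$ the sequence has one term, and $\ell_{i+1}=b\ell_i\le\ell_i^2$. For the inductive step, the first coordinate splits the sequence into at most $\ell_i$ runs on which it is constant. Applying the inductive hypothesis to each run in turn proves the claim.

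Next, $2F_h(x)\le A_{h+3}(2x)$ for all $x\ge1$. This is clear for $h=0$. If it holds for $h$, then using $2x\le A_{h+3}^{(x)}(1)$ we get
\[
2F_{h+1}(x)\ \le\ A_{h+3}^{(x)}(2x)\ \le\ A_{h+3}^{(2x)}(1)\ \le\ A_{h+4}(2x).
\]

By \eqref{eq:ack}, $A_{n+2}(1)\ge2^{2^{n+2}}\ge2b$. So the process stops at a step $j$ with
\[
\ell_j\ \le\ F_{n-2}(b)\ \le\ A_{n+1}(2b)\ \le\ A_{n+2}(A_{n+2}(1))=A_{n+3}(1).
\]
Write $a=A_{n+3}(1)$. Then $d>A_{n+4}(1)\ge2^a\ge2na$. Hence $\varepsilon_j\ge2^{-d}$ for every $j$ at which the process can stop.

\para{Completing the proof}
For each such $j$, the number of multiples of $2^{-d}$ within $\varepsilon_j$ of $V_j$ is at most
\[
|V_j|\,(2\varepsilon_j2^d+1)\ \le\ 3\cdot2^{d-n\ell_j}.
\]
Summing over $j$ gives at most $6\cdot2^{d-nb}\le2^{d-1-n}$ producible numbers, as required. \qed

\end{document}
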